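\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ent}{\mathsf h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\lvr}{lvr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\absconv}{absconv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title[Test families for the largest volume ratio]{Optimal test families for the largest volume ratio of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

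\begin{document}

\begin{abstract}
For every convex body $K\subset\R^n$ there is a body $L$, depending on $K$, whose volume ratio satisfies $\vr(K,L)\ge c\sqrt n$. We show that $L$ can be taken from a list of $2^n$ polytopes fixed before $K$ is given, and that no subexponential list has this property.

More generally, we determine how the bound depends on the length of the list and on the number of vertices. For all $k\geq1$ and $1\le d\le n$,
$$\sup_{L_1,\dots,L_k}\ \inf_K\ \max_{i}\ \vr(K,L_i)\sim 1+\sqrt{\min\Big\{\frac dn\log k,\ \frac{d}{\log(en/d)}\Big\}},$$
where the supremum runs over symmetric polytopes with at most $n+d$ pairs of vertices. Independent Gaussian polytopes attain this order with high probability. For $d=n$ the estimate remains true when the $L_i$ are arbitrary convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in asymptotic convex geometry replace a body by a well-placed copy of another one, at a controlled cost in volume. John's ellipsoid is the classical instance. For convex bodies $K,L\subset\R^n$ this cost is the \emph{volume ratio}
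$$\vr(K,L):=\inf\Big\{\Big(\frac{|K|}{|T(L)|}\Big)^{1/n}: T\text{ is affine and invertible},\ T(L)\subset K\Big\},$$
and its worst value, $\lvr(K):=\sup_L\vr(K,L)$, is the \emph{largest volume ratio} of $K$.

Giannopoulos and Hartzoulaki \cite{GH} proved that $\lvr(K)\ll\sqrt n\log(en)$. Galicer, Merzbacher and Pinasco \cite{GMP2} recently lowered this to $\sqrt{n\log(en)}$. In the opposite direction, Khrabrov \cite{Kh} used Gluskin's random polytopes \cite{Gl} to obtain $\lvr(K)\gg\sqrt{n/\log\log n}$. The iterated logarithm was removed in \cite{GMP}, whose main theorem reads as follows.

{\sl Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{old}
\lvr(K)\gg\sqrt n.
\end{equation}
For each fixed $K$, a random symmetric polytope $L$ with $2n$ pairs of vertices has $\vr(K,L)\gg\sqrt n$ with probability at least $1-e^{-n^2}$.}

Versions for projections were later studied in \cite{GLMP}. The order in \eqref{old} cannot be raised, since $\lvr(B_2^n)\sim\sqrt n$. However, the exceptional event depends on $K$. For a single polytope this is unavoidable, as the choice $K=L$ shows. We therefore ask how many bodies are needed to witness \eqref{old} for all $K$ at once, and how many vertices they must have. Put
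$$u(L_1,\dots,L_k):=\inf_K\ \max_{1\le i\le k}\vr(K,L_i),$$
where $K$ runs over all convex bodies in $\R^n$. Thus $u^n$ is the least volume of a convex body containing a volume-one affine image of each $L_i$.

Our first result strengthens \eqref{old} and is sharp for every $k$.

\begin{theorem}\label{main}
For all $n,k\ge1$,
$$\sup_{L_1,\dots,L_k}u(L_1,\dots,L_k)\sim\sqrt{\min\{\log(ek),n\}},$$
where the supremum runs over all convex bodies in $\R^n$. The lower bound is attained by symmetric polytopes with at most $2n$ pairs of vertices. In particular, there are polytopes $L_1,\dots,L_{2^n}$ such that
$$\max_i\vr(K,L_i)\gg\sqrt n\qquad\text{for every convex body }K\subset\R^n,$$
and no list of $e^{o(n)}$ convex bodies has this property.
\end{theorem}

We also find the exact dependence on the number of vertices. For $1\le d\le n$, let $\PP_{n,d}$ be the class of origin-symmetric $n$-dimensional polytopes with at most $n+d$ pairs of vertices, and set
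$$\Phi(n,d,k):=\sqrt{\min\Big\{\frac dn\log k,\ \frac d{\log(en/d)}\Big\}}.$$

\begin{theorem}\label{vertices}
For all $1\le d\le n$ and $k\ge1$,
$$\sup_{L_1,\dots,L_k\in\PP_{n,d}}u(L_1,\dots,L_k)\sim1+\Phi(n,d,k).$$
If each $L_i$ is the absolute convex hull of $n+d$ standard Gaussian vectors, all independent, then the lower bound holds with probability at least $1-e^{-knd}$.
\end{theorem}

By Theorem \ref{main}, allowing $d>n$ does not increase the order. The next consequence extends \eqref{old} to fewer than $2n$ pairs of vertices, and shows that the cross-polytope is extremal.

\begin{corollary}\label{few}
For all $1\le d\le n$,
$$\inf_K\sup_{L\in\PP_{n,d}}\vr(K,L)\sim\sup_{L\in\PP_{n,d}}\vr(B_1^n,L)\sim1+\sqrt{\frac d{\log(en/d)}}.$$
\end{corollary}

So, for any fixed $\delta>0$, polytopes with $(1+\delta)n$ pairs of vertices give the order $\sqrt n$ for every $K$, while $n+o(n)$ pairs do not. Our lists are random rather than explicit, and we do not determine the best absolute constants.

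The proofs in \cite{Kh,GMP} discretize the operators that map a random polytope into a fixed body $K$. Here $K$ is chosen after the polytopes, so it must be discretized too. We show that every $K$ lies in a member of a short list of containers. These are found by a cutting procedure in the spirit of cutting-plane methods and sample compression. We then prove that a fixed container rarely holds a large image of a random polytope. For this we apply Maurey's empirical method along a generic chain.

The containers are essentially polars of $L_p$-centroid bodies, and we need their local Gaussian widths. The martingale comparison that we use originates with Eldan and Lehec \cite{EL}, and was developed by Bizeul and Klartag \cite{BK} and by Paouris and Pathak \cite{PP}. Brazitikos \cite[Corollary 1.3 and Theorem 7.1]{Br} has obtained, in isotropic position, a stronger form of our Lemma \ref{comparison}, along with estimates for centroid bodies that parallel Proposition \ref{width}. We claim no novelty for these two auxiliary statements, and we include short proofs of the versions we need.

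\section{Preliminaries}

The letters $c,C,C_0,\dots$ denote positive absolute constants; $c$ and $C$ may change from line to line. We write $a\ll b$ for $a\le Cb$, and $a\sim b$ when $a\ll b\ll a$. Symmetric means origin-symmetric. We put $B:=B_2^n$ and $v(K):=|K|^{1/n}$. The vector $g$ is standard Gaussian in $\R^n$, with law $\gamma$. A bounded set $V$ has support function $h_V$ and Gaussian width $w(V):=\E h_V(g)$.

We use the following known results. For (a)--(c), see \cite{AGM}.

\begin{enumerate}
\item[(a)] For a convex body $K$, $v(K-K)\le4v(K)$ (Rogers--Shephard) and $v(K)\ll w(K)/n$ (Urysohn). If $K$ is symmetric, then $v(K)v(K^\circ)\sim1/n$ (Blaschke--Santal\'o and Bourgain--Milman).

\item[(b)] If $Q$ is a symmetric convex set and $S=\{x:|\ip xz|\le1\}$, then $\gamma(Q\cap S)\ge\gamma(Q)\gamma(S)$ (Khatri--\v Sid\'ak). Also, $\gamma(S)\ge1-\exp(-1/(2\|z\|_2^2))$.

\item[(c)] A bounded set $V$ can be covered by at most $\exp(Cw(V)^2/\rho^2)$ balls of radius $\rho$ centered in $V$ (Sudakov). If $V_1,\dots,V_k\subset\rho B$, Gaussian concentration gives
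$$w\big(\conv\textstyle\bigcup_iV_i\big)\le\max_iw(V_i)+C\rho\sqrt{\log k}.$$

\item[(d)] (Talagrand \cite{Ta}.) A bounded set $V$ has subsets $V_j$, with $\#V_0=1$ and $\#V_j\le2^{2^j}$, such that $\sum_{j\ge0}2^{j/2}\operatorname{dist}(y,V_j)\ll w(V)$ for all $y\in V$.

\item[(e)] (Klartag--Lehec \cite{KL}.) Every symmetric convex body of volume one has an image under $SL(n,\R)$ whose uniform measure has covariance $\lambda^2\Id$ with $\lambda\sim1$. We call this image isotropic.

\item[(f)] (Garnaev--Gluskin \cite{GG}.) If $1\le d<N$, every subspace of $\R^N$ of codimension at most $d$ contains a vector $y$ with $\|y\|_2=1$ and $\|y\|_1\ll1+\sqrt{d/\log(eN/d)}$.

\item[(g)] (Restricted invertibility, in the form of \cite{SS}.) For a nonzero $m\times m$ matrix $A$ there is $\sigma\subset\{1,\dots,m\}$ with $\#\sigma\ge\lfloor\|A\|_{\HS}^2/(4\|A\|^2)\rfloor$ such that $\|Ay\|_2^2\ge\|A\|_{\HS}^2\|y\|_2^2/(4m)$ for all $y\in\R^\sigma$.
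\end{enumerate}

Since a difference body contains a translate of the original body, (a) gives
\begin{equation}\label{sym}
\vr(K-K,L)\le4\vr(K,L),\qquad\vr(K,L)\le4\vr(K,L-L).
\end{equation}

From now on $1\le d\le n$ and $m:=n+d$. Any $L\in\PP_{n,d}$ can be written as $AB_1^m$, with $A$ an $n\times m$ matrix of rank $n$. We call the row space $E\subset\R^m$ of $A$ the \emph{subspace of $L$}. For an $n\times m$ matrix $Y$ and a symmetric convex body $K$, put
$$\Delta(Y):=\det(YY^\top)^{1/(2n)},$$
$$\Delta(E,K):=\max\{\Delta(Y):Y\text{ has rows in }E\text{ and columns in }K\}.$$
As a function of $K$, the quantity $\Delta(E,K)$ is increasing, homogeneous of degree one and $SL(n,\R)$-invariant.

\begin{lemma}\label{matrix}
If $K$ is symmetric and $E$ is the subspace of $L\in\PP_{n,d}$, then
$$\vr(K,L)\sim\frac{n\,v(K)}{\Delta(E,K)}.$$
\end{lemma}

\begin{proof}
By symmetry, only linear images of $L$ need to be considered. These are the sets $YB_1^m$ where $Y$ has rows in $E$. By Carath\'eodory's theorem, $YB_1^m$ is the union of the cross-polytopes spanned by $n$ columns of $Y$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality then give
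$$\frac{2^n}{n!}\binom mn^{-1/2}\Delta(Y)^n\le|YB_1^m|\le\frac{2^n}{n!}\binom mn^{1/2}\Delta(Y)^n.$$
As $\binom mn\le4^n$, we get $v(YB_1^m)\sim\Delta(Y)/n$.
\end{proof}

\section{Lower bound for the largest volume ratio}

Our random polytope is
\begin{equation}\label{random}
L^{(m)}:=\absconv\{g_1,\dots,g_m\},
\end{equation}
where the $g_j$ are independent copies of $g$. Its subspace is uniformly distributed on the Grassmannian. It therefore has the same law as $\ker G^\top$, where $G$ is an $m\times d$ standard Gaussian matrix.

We begin with the containers. Let $P$ be a symmetric convex body, let $X$ be uniform on $P$, and let $p>0$. Define
$$W_p(P):=\{y\in\R^n:\E e^{p\ip Xy}\le e^{2p}\}.$$
This is a symmetric convex body containing $P^\circ$. By H\"older's inequality it decreases as $p$ increases. Moreover $W_p(TP)=T^{-\top}W_p(P)$ for invertible $T$.

\begin{proposition}\label{compression}
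For every $p\ge1$ there is a family $\FF_p$ of at most $\exp(Cn^2e^{3p})$ symmetric convex bodies, each with $v(P)\gg1$, with the following property. For every symmetric convex body $K$ with $|K^\circ|=1$, there are $T\in SL(n,\R)$ and $P\in\FF_p$ such that $TK\subset2W_p(P)$.
\end{proposition}

The proof rests on the fact that a point outside $W_p(P)$ cuts off a definite part of $P$.

\begin{lemma}\label{cut}
If $p\ge1$ and $y\notin W_p(P)$, then $\Pro\{|\ip Xy|>1\}\ge e^{-2p}$.
\end{lemma}

\begin{proof}
The function $F(s)=\Pro\{\ip Xy>s\}$ is log-concave and $F(0)=1/2$. If the conclusion fails, then $F(1)\le e^{-2p}/2$, and hence $F(s)\le e^{-2ps}/2$ for $s\ge1$. It follows that
$$\E e^{p\ip Xy}\le e^p+\int_1^\infty pe^{ps}F(s)\,ds\le e^p+\tfrac12e^{-p}\le e^{2p},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compression}]
We may assume that $Q:=K^\circ$ is isotropic. By (e), $h_Q\ge\lambda\gg1$ on the unit sphere, so $K\subset C_0B$. Enlarging $C_0$ if necessary, Markov's inequality shows that $P_0:=C_0\sqrt nB$ satisfies $|Q\cap P_0|\ge1/2$. Hence $\gamma(Q\cap P_0)\ge e^{-Cn}$.

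Consider the lattice $(8pn)^{-1/2}\mathbb Z^n$, whose cubes have diameter $(8p)^{-1/2}$. Suppose that $P_j$ has been constructed. If $K\subset2W_p(P_j)$, we stop. Otherwise we choose $y_j\in K\setminus2W_p(P_j)$. By convexity, a lattice cube containing $y_j$ has a vertex $z_j\notin2W_p(P_j)$. We set
$$P_{j+1}:=P_j\cap\{x:|\ip x{z_j}|\le2\}.$$
Lemma \ref{cut} gives $|P_{j+1}|\le(1-e^{-2p})|P_j|$. On the other hand, $|\ip x{y_i}|\le1$ for $x\in Q$, so
$$P_j\supset Q\cap P_0\cap\bigcap_{i<j}\{x:|\ip x{z_i-y_i}|\le1\}.$$
Each of these slabs has Gaussian measure at least $1-e^{-4p}$. By (b),
\begin{equation}\label{squeeze}
\exp(-Cn-2je^{-4p})\le\gamma(P_j)\le|P_j|\le\exp(Cn-je^{-2p}).
\end{equation}
Since $2e^{-4p}\le e^{-2p}/2$, the procedure stops at some $j\ll ne^{2p}$. For this $j$, \eqref{squeeze} gives $v(P_j)\gg1$.

Let $\FF_p$ consist of all final bodies obtained in this way. Each one is determined by at most $Cne^{2p}$ lattice points of $(C_0+1)B$. Comparing volumes, this ball contains at most $(C\sqrt p)^n$ lattice points. Thus $\log\#\FF_p\ll n^2e^{2p}\log(Cp)\ll n^2e^{3p}$.
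\end{proof}

Next we describe the shape of the containers.

\begin{proposition}\label{width}
Every symmetric convex body of volume one has an image $P$ under $SL(n,\R)$ such that $P^\circ\subset CB$ and the following hold, for every integer $q\ge1$ and every symmetric convex body $W\subset W_{n/q}(P)$.
\begin{enumerate}
\item For all $\rho>0$, $w(W\cap\rho B)\le C\sqrt q+\rho\sqrt n\,e^{-cq}$.
\item If $0<r\le n$ and $q\ge C_1\log(en/r)$, then $W\subset\NN+V$, where $\#\NN\le e^{Cr}$, $0\in V\subset2W$ and $w(V)\ll\sqrt q$.
\end{enumerate}
\end{proposition}

We need a Gaussian comparison for sums of independent vectors.

\begin{lemma}\label{comparison}
Every symmetric convex body of volume one has an image $P$ under $SL(n,\R)$ such that $P\supset cB$ and the following holds. If $S_q$ is the sum of $q$ independent uniform points of $P$ and $V\subset\rho B$ is compact, then
$$w(V)\le Cq^{-1/2}\,\E h_V(S_q)+\rho\sqrt n\,e^{-cq}.$$
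\end{lemma}

\begin{proof}
\emph{The position.} Let $X$ be uniform on the given body and independent of $g$, and let $\ent$ denote differential entropy. Consider the mutual information $I(T)=\ent(TX+g)-\ent(g)$, a smooth function on $SL(n,\R)$. Take a unit vector $\xi$ with $\|T^\top\xi\|_2=\|T\|$. The one-dimensional marginals of $X$ have uniformly bounded densities, so
$$I(T)\ge\ent(\ip{TX+g}\xi)-\ent(\ip g\xi)\ge\log\|T\|-C_X,$$
with $C_X$ independent of $T$. Hence $I$ attains its minimum. Replacing the body by its image $P$, we assume that this happens at $\Id$. In isotropic position, comparison with a Gaussian of the same covariance gives $I\le\frac n2\log(1+\lambda^2)$. Therefore $I(\Id)\le Cn$.

Let $f$ be the density of $Y=X+g$, and put $a=\E[X\,|\,Y]$ and $\Sigma=\E\Cov(X\,|\,Y)$. Since $\nabla\log f(Y)=a-Y$, the derivative of $I$ at $\Id$ in the direction $M$ is
$$-\E\ip{\nabla\log f(Y)}{MX}=\E\ip{X-a}{MX}=\tr(M\Sigma).$$
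It vanishes whenever $\tr M=0$, so $\Sigma=\beta\,\Id$ for some $\beta$. As $\ent(X)=0$,
$$-Cn\le-I(\Id)=\ent(X\,|\,Y)\le\ent(X-a)\le\tfrac n2\log(2\pi e\beta).$$
Thus $\beta\gg1$. Also $\Cov(X)\succeq\beta\,\Id$, which gives $P\supset\sqrt\beta B$.

\emph{The martingale.} Let $\theta_s=sX+\mathsf B_s$, where $\mathsf B$ is an independent Brownian motion. Put $a_s=\E[X\,|\,\theta_s]$ and $A_s=\Cov(X\,|\,\theta_s)$. We use the basic facts on stochastic localization \cite{El,KL2}: $a_s$ is a continuous martingale with $a_0=0$ and quadratic variation $A_s^2\,ds$; $A_s\preceq\Id/s$; and $\E A_s$ is decreasing in $s$. Since $\E A_1=\Sigma$, for $s\in[\frac12,1]$ we have
$$0\preceq A_s^2/4\preceq\Id,\qquad\E A_s^2/4\succeq(\E A_s)^2/4\succeq b\,\Id,\qquad b:=\beta^2/4.$$
Using $e^{-x}\le1-x/2$ on $[0,1]$, we get $\E e^{-A_s^2/4}\preceq e^{-b/2}\Id$.

Take $q$ independent copies of this construction. The martingale $M_s=q^{-1/2}\sum_ia_s^{(i)}$ has quadratic variation $\Gamma_s\,ds$, where $\Gamma_s=q^{-1}\sum_i(A_s^{(i)})^2$. For $s\in[\frac12,1]$, repeated use of the Golden--Thompson inequality gives $\E\tr e^{-q\Gamma_s/4}\le ne^{-bq/2}$. Since $(b-x)_+\le be^{q(b-x)/4}$ for $x\ge0$,
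$$\E\tr(b\,\Id-\Gamma_s)_+\le bne^{-bq/4}.$$
With a further independent Brownian motion $\mathsf B'$, define
$$N_s=\int_{1/2}^s(b\,\Id-\Gamma_t)_+^{1/2}\,d\mathsf B'_t.$$
Then $\E\|N_1\|_2\le\sqrt{bn/2}\,e^{-bq/8}$. On $[\frac12,1]$, the quadratic variation of $M+N$ dominates $b\,\Id\,ds$.

The function $\varphi(s,x)=\E h_V(x+\sqrt{b(1-s)}\,g)$ is convex and Lipschitz in $x$, and solves $\partial_s\varphi+\frac b2\tr\nabla_x^2\varphi=0$ for $s<1$. By It\^o's formula, $\varphi(s,M_s+N_s)$ is a submartingale on $[\frac12,1]$. Hence
$$\sqrt{b/2}\;w(V)=\varphi(\tfrac12,0)\le\E\varphi(\tfrac12,M_{1/2})\le\E h_V(M_1+N_1)\le\E h_V(M_1)+\rho\,\E\|N_1\|_2.$$
Finally, $M_1$ is a conditional expectation of $q^{-1/2}S_q$, so $\E h_V(M_1)\le q^{-1/2}\E h_V(S_q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{width}]
Take $P$ from Lemma \ref{comparison}, and put $p=n/q$. The density $f$ of $S_q$ is even and log-concave. For $y\in W$ and $x\in\R^n$,
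\begin{align*}
e^{2n}\ge\E e^{p\ip{S_q}y}&=2^{-n}\int e^{p\ip{x+z}y/2}f\Big(\frac{x+z}2\Big)\,dz\\
&\ge2^{-n}e^{p\ip xy/2}\sqrt{f(x)}\int\sqrt f.
\end{align*}
The last step uses log-concavity and then evenness. Take the supremum over $y$, multiply by $\sqrt{f(x)}$ and integrate in $x$. This gives $\E e^{ph_W(S_q)/2}\le(2e^2)^n$, so $\E h_W(S_q)\le6q$ by Jensen's inequality. Now (1) follows from Lemma \ref{comparison}.

For (2), choose $C_1\ge1$ so that $cq\ge\log(en/r)$, with $c$ as in (1). Put $\rho_j=2^j\sqrt{q/r}$ for $j\ge0$. Since $W\subset W_{n/(2^jq)}(P)$, we may apply (1) with $2^jq$ in place of $q$:
$$w(W\cap\rho_jB)\le C\sqrt{2^jq}+\rho_j\sqrt n\Big(\frac r{en}\Big)^{2^j}\ll2^{-j/2}\sqrt r\,\rho_j.$$
For $y\in W$, the set $W\cap(y+\rho_{j+1}B)$ lies in $y+2(W\cap\rho_jB)$. By (c), it can be covered by $\exp(C2^{-j}r)$ balls of radius $\rho_j$ centered in $W$. Start from a $j$ with $W\subset\rho_jB$ and descend to $j=0$. We obtain $\NN\subset W$ with $\#\NN\le e^{Cr}$ and $W\subset\NN+\rho_0B$. The set $V=2(W\cap\rho_0B)$ has the required properties.
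\end{proof}

We now estimate the probability that a fixed container holds a large image of $L^{(m)}$.

\begin{proposition}\label{fixed}
Let $W$ be a symmetric convex body with $W\subset\NN+V$, where $\#\NN\le e^{C_2d}$, $V$ is bounded and $w(V)\le\sigma\sqrt d$. If $E$ is the subspace of $L^{(m)}$, then
$$\Pro\{\Delta(E,W)\ge C_3\sigma\}\le e^{-2nd},$$
where $C_3$ depends only on $C_2$.
\end{proposition}

\begin{proof}
By scaling we assume $\sigma=1$. We first round each point of $W$ at random, without bias, to a point with a short description.

Take the sets $V_j$ from (d). Using nearest points in the $V_j$, write each $y\in W$ as
$$y=y_0+\sum_{j\ge1}z_j,\qquad y_0\in\NN+V_0,\quad z_j\in V_j-V_{j-1},\quad\sum_j2^{j/2}\|z_j\|_2\ll\sqrt d.$$
Discard the terms with $z_j=0$. Put $\pi_j=\min\{1,\sqrt d\,2^{-j/2}\|z_j\|_2\}$, and let $J$ contain each $j$ independently with probability $\pi_j$. Define
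$$\tilde y=y_0+\sum_{j\in J}z_j/\pi_j,\qquad\ell=\sum_{j\in J}2^j.$$
We call $\ell$ the cost. We have $\E\ell\le\sqrt d\sum_j2^{j/2}\|z_j\|_2\ll d$, so $J$ is almost surely finite. Moreover $\E\tilde y=y$ and
$$\E\|\tilde y-y\|_2^2=\sum_j(\pi_j^{-1}-1)\|z_j\|_2^2\le d^{-1/2}\sum_j2^{j/2}\|z_j\|_2\ll1.$$

The cost determines $J$ by binary expansion, the pair $(j,z_j)$ determines $\pi_j$, and $\#(V_j-V_{j-1})\le4^{2^j}$. Hence, as $y$ ranges over $W$, there are at most $e^{C_2d}4^\ell$ possible outcomes of cost $\ell$. Fix a large absolute constant $a$ and put $\ell_0=\lfloor amd\rfloor$. Let $\mathcal Y$ be the set of $n\times m$ matrices whose columns are possible outcomes with total cost at most $\ell_0$. Then
$$\#\mathcal Y\le e^{C_2dm}\,4^{\ell_0}\binom{\ell_0+m}m\le e^{Cnd}.$$
This set does not depend on $E$.

Realize $E$ as $\ker G^\top$, and suppose that $\Delta(E,W)\ge C_3$. Then some $Y$ with columns in $W$ has $YG=0$ and $\Delta(Y)\ge C_3$. Keeping $G$ fixed, round the columns of $Y$ independently to get $\tilde Y$. The columns of $\tilde Y-Y$ are independent and centered, so the expectation over the rounding satisfies
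$$\E\|\tilde YG\|_{\HS}^2=\E\|(\tilde Y-Y)G\|_{\HS}^2\ll\|G\|_{\HS}^2.$$
By Markov's inequality, if $a$ is large enough, some outcome satisfies
\begin{equation}\label{outcome}
\tilde Y\in\mathcal Y,\qquad\|\tilde Y-Y\|_{\HS}^2\le an,\qquad\|\tilde YG\|_{\HS}^2\le a\|G\|_{\HS}^2.
\end{equation}
Let $s_i$ and $\tilde s_i$ be the ordered singular values of $Y$ and $\tilde Y$. Mirsky's inequality $\sum_i(s_i-\tilde s_i)^2\le\|Y-\tilde Y\|_{\HS}^2$ gives $\sum_i|s_i-\tilde s_i|\le\sqrt a\,n$. Therefore
\begin{equation}\label{det}
C_3^n\le\prod_is_i\le e^{\sqrt a\,n}\prod_i(1+\tilde s_i)\le C^n\det\big(\Id+a^{-1}\tilde Y^\top\tilde Y\big)^{1/2}.
\end{equation}

Now fix a matrix $\tilde Y\in\mathcal Y$ satisfying \eqref{det}. The probability, over $G$, of the last inequality in \eqref{outcome} is at most
\begin{align*}
\E\exp\Big(\frac{\|G\|_{\HS}^2}4-\frac{\|\tilde YG\|_{\HS}^2}{4a}\Big)&=2^{md/2}\det\big(\Id+a^{-1}\tilde Y^\top\tilde Y\big)^{-d/2}\\
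&\le(2C/C_3)^{nd}.
\end{align*}
A union bound over $\mathcal Y$ finishes the proof, provided $C_3$ is large enough.
\end{proof}

The next theorem gives the lower bounds in Theorems \ref{main} and \ref{vertices}, because $u\ge1$ always holds.

\begin{theorem}\label{lower}
Let $L_1,\dots,L_k$ be independent copies of the polytope \eqref{random}. With probability at least $1-e^{-knd}$, every convex body $K\subset\R^n$ satisfies
$$\max_i\vr(K,L_i)\ge c\,\Phi(n,d,k).$$
\end{theorem}

\begin{proof}
Let $C_4\ge4$ be a large constant. If $\log k\le C_4n/d$, then $\Phi\le\sqrt{C_4}$ and the claim is trivial for small $c$. So assume $\log k>C_4n/d$, and set
$$p=\tfrac14\log k\ge1,\qquad q=\big\lceil\max\{n/p,\ C_1\log(en/d)\}\big\rceil.$$
Note that $\sqrt{d/q}\sim\Phi(n,d,k)$.

Let $E_i$ be the subspace of $L_i$, and fix $P\in\FF_p$. Let $\bar P$ be the volume-one dilate of $P$, placed in the position of Proposition \ref{width}. Since $v(P)\gg1$,
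$$\Delta(E_i,W_p(P))=v(P)^{-1}\Delta(E_i,W_p(\bar P))\ll\Delta(E_i,W_p(\bar P)).$$
We have $W_p(\bar P)\subset W_{n/q}(\bar P)$. Proposition \ref{width} (2), with $r=d$, and Proposition \ref{fixed} therefore give
$$\Pro\big\{\Delta(E_i,W_p(P))\ge C\sqrt{q/d}\big\}\le e^{-2nd}.$$
By independence, the probability that this event occurs for all $i\le k$, for some $P\in\FF_p$, is at most
$$\exp(Cn^2k^{3/4}-2knd)\le e^{-knd}.$$
Here we used $k^{1/4}=e^p\ge p\ge C_4n/(4d)$, with $C_4$ large.

Suppose that we are outside this exceptional event, and let $K$ be any convex body. Let $K'$ be the dilate of $K-K$ whose polar has volume one, so that $v(K')\sim1/n$. By Proposition \ref{compression}, an image of $K'$ under $SL(n,\R)$ lies in $2W_p(P)$ for some $P\in\FF_p$. Hence $\Delta(E_i,K')\ll\sqrt{q/d}$ for some $i$. By \eqref{sym} and Lemma \ref{matrix},
$$\vr(K,L_i)\ge\tfrac14\vr(K',L_i)\gg\sqrt{d/q}.\qedhere$$
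\end{proof}

The probability bound is strong enough to treat all values of $k$ with one family.

\begin{corollary}
There are $M=\lfloor e^{nd}\rfloor$ polytopes $L_1,\dots,L_M\in\PP_{n,d}$ such that, for every convex body $K$ and every nonempty $I\subset\{1,\dots,M\}$,
$$\max_{i\in I}\vr(K,L_i)\gg\Phi(n,d,\#I)\qquad\text{and}\qquad\max_{i\in I}\vr(L_i^\circ,K)\gg\Phi(n,d,\#I).$$
In particular, for $d=n$, every $K$ has $\vr(K,L_i)\gg\sqrt n$ for all but at most $2^n$ of the $\lfloor e^{n^2}\rfloor$ indices.
\end{corollary}

\begin{proof}
The case $\#I=1$ is trivial. For independent copies of \eqref{random}, the first estimate fails for some $I$ and $K$ with probability at most
$$\sum_{k\ge2}\binom Mke^{-knd}\le\sum_{k\ge2}\frac1{k!}<1.$$
For the second, $T(K)\subset L_i^\circ$ implies $T(K)-T(K)\subset2L_i^\circ$, and $v(K-K)\ge2v(K)$. Thus, by (a),
$$\vr(L_i^\circ,K)\ge\vr(L_i^\circ,K-K)\sim\vr((K-K)^\circ,L_i).\qedhere$$
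\end{proof}

\section{Upper bounds}

Three constructions show that Theorem \ref{lower} is sharp in all ranges.

\subsection{Arbitrary convex bodies}

The following proposition completes the proof of Theorem \ref{main}. It may be viewed as a version of Milman's reverse Brunn--Minkowski inequality for the convex hull of $k$ bodies.

\begin{proposition}
Any convex bodies $L_1,\dots,L_k\subset\R^n$ satisfy
$$u(L_1,\dots,L_k)\ll\sqrt{\min\{\log(ek),n\}}.$$
\end{proposition}

\begin{proof}
By \eqref{sym} we may assume that each $L_i$ is symmetric. We may also assume that $L_i^\circ$ has volume one and is in the position of Proposition \ref{width}. Then $v(L_i)\sim1/n$ and $L_i\subset CB$. Moreover $L_i\subset W_p(L_i^\circ)$ for all $p>0$.

Let $K=\conv\bigcup_iL_i$, so that $u\ll n\,v(K)$. The inclusion $K\subset CB$ gives $u\ll\sqrt n$. It remains to show that $n\,v(K)\ll\sqrt{\log(ek)}$.

If $k\ge n$, apply Proposition \ref{width} (1) with $\rho=C$ and $q=\lceil C\log(en)\rceil$. It gives $w(L_i)\ll\sqrt{\log(en)}$. By (c), $w(K)\ll\sqrt{\log(ek)}$, and Urysohn's inequality applies.

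If $k<n$, apply Proposition \ref{width} (2) with $r=n/k$ and $q=\lceil C_1\log(ek)\rceil$. We get $L_i\subset\NN_i+V_i$, with $\#\NN_i\le e^{Cn/k}$ and $0\in V_i\subset CB$. By (c), the set $V=\conv\bigcup_iV_i$ has $w(V)\ll\sqrt{\log(ek)}$.

Each point of $K$ is a convex combination of points $y_i\in L_i$. Round the coefficients up to multiples of $1/k$ and shrink the $y_i$ accordingly. The point becomes $\sum_i\lambda_iy_i'$, with $y_i'\in L_i$, $k\lambda_i\in\mathbb Z_{\ge0}$ and $\sum_i\lambda_i\le2$. There are at most $\binom{3k}k\le8^n$ such vectors $\lambda$. So $K$ is covered by $8^n\prod_i\#\NN_i\le e^{Cn}$ translates of $2V$. Urysohn's inequality gives $n\,v(K)\ll w(V)$.
\end{proof}

\subsection{Short lists of polytopes with few vertices}

The change of weights in the next proof is in the spirit of Lewis's lemma. The final volume estimate is the usual application of \v Sid\'ak's inequality.

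\begin{proposition}\label{short}
If $L_1,\dots,L_k\in\PP_{n,d}$, then $u(L_1,\dots,L_k)\ll1+\sqrt{(d/n)\log k}$.
\end{proposition}

\begin{proof}
Put $\delta=d/n$. We first show that every $n$-dimensional subspace $E\subset\R^m$ satisfies
\begin{equation}\label{near}
\Delta(E,B_1^n+\sqrt\delta B)\gg1.
\end{equation}
For $\lambda\in[(1+1/\delta)^{-1/2},1]^m$, let $D=\operatorname{diag}(\lambda)$. Let $\Pi$ be the orthogonal projection onto $DE^\perp$, and put $\ell_j=\|\Pi e_j\|_2^2$. Then $0\le\ell_j\le1$ and $\sum_j\ell_j=d$, and the $\ell_j$ depend continuously on $\lambda$. By Brouwer's theorem we can choose $\lambda$ with
$$\lambda_j=(1+\ell_j/\delta)^{-1/2}\qquad(1\le j\le m).$$
For this choice, $\det D\ge e^{-d/(2\delta)}=e^{-n/2}$ and $\lambda_j^2\ell_j\le\delta$.

The matrix $M=(\Id-\Pi)D$ vanishes on $E^\perp$, so its rows lie in $E$. Its $j$th column is $\lambda_je_j-\lambda_j\Pi e_j\in B_1^m+\sqrt\delta B_2^m$. As a map from $E^\perp\oplus E$ to $DE^\perp\oplus(DE^\perp)^\perp$, the matrix $D$ is block triangular. Its diagonal blocks are a contraction and $M|_E$. Hence the product of the $n$ nonzero singular values of $M$ is at least $e^{-n/2}$.

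The principal $n\times n$ minors of $MM^\top$ therefore add up to at least $e^{-n}$. So some $n$ rows of $M$ form a matrix $Y$ with $\det(YY^\top)\ge(4e)^{-n}$. This proves \eqref{near}.

Apply \eqref{near} to the subspace $E_i$ of each $L_i$. The columns of the resulting matrices lie in the sets $B_1^n+z_{ij}$, where $\|z_{ij}\|_2\le\sqrt\delta$, $i\le k$ and $j\le m$. Let $K$ be the absolute convex hull of $e_1,\dots,e_n$ and all the $z_{ij}$. Then $\Delta(E_i,2K)\gg1$ for every $i$. For $s=1+\sqrt{2\delta\log(4k)}$, (b) gives
$$|sK^\circ|\ge\gamma(sK^\circ)\ge2^{-n}\Big(1-\frac1{4k}\Big)^{km}\ge e^{-Cn}.$$
Thus $v(K)\ll s/n$ by (a), and Lemma \ref{matrix} gives $\vr(K,L_i)\ll s$.
\end{proof}

\subsection{The cross-polytope}

For long lists, a single container suffices.

\begin{proposition}\label{cross}
Every $L\in\PP_{n,d}$ satisfies $\vr(B_1^n,L)\ll\tau:=1+\sqrt{d/\log(en/d)}$.
\end{proposition}

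\begin{proof}
Let $E$ be the subspace of $L$. By Lemma \ref{matrix}, it suffices to construct $Y$ with rows in $E$, columns of $\ell_1$-norm at most $C\tau$, and $\Delta(Y)\gg1$. We choose the rows one at a time. Let $F$ be the orthogonal complement in $E$ of the rows already chosen, let $P_F$ be the orthogonal projection onto it, and put $r=\dim F$.

Suppose that $r>16d$. We say that we are in stage $l\ge0$ if $n2^{-l-1}<r\le n2^{-l}$. Put $t_l=C_5\sqrt{l+6}\;\tau$, with $C_5$ a large constant. Each row chosen in stage $l$ will have the form $2^{-l}y$, where $y\in E$ and
\begin{equation}\label{row}
\|y\|_2=1,\qquad\|y\|_1\le t_l,\qquad\|P_Fy\|_2^2\ge\frac r{16n}.
\end{equation}
Call a coordinate $j$ \emph{full} if the sum of $|y_j|$ over the vectors $y$ already chosen in the current stage exceeds $4t_l$. There are at most $n2^{-l}\le2r$ such vectors, so at most $r/2$ coordinates are full.

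Let $A$ be $P_F$ with the columns of the full coordinates replaced by zero. Then $\|A\|\le1$ and $\|A\|_{\HS}^2\ge r/2$. By (g), there is a set $\sigma$ of coordinates, none of them full, with $\#\sigma\ge\lfloor r/8\rfloor\ge r/16>d$ and
$$\|P_Fy\|_2^2\ge\frac r{16n}\|y\|_2^2\qquad(y\in\R^\sigma).$$
By (f), $E\cap\R^\sigma$ contains a unit vector $y$ with $\|y\|_1\ll1+\sqrt{d/\log(er/(16d))}$. Since
$$\log\frac{en}d\le\log\frac{er}{16d}+l+5\le(l+6)\log\frac{er}{16d},$$
this vector satisfies \eqref{row}. We take $2^{-l}y$ as the next row.

When $r\le16d$, we complete $Y$ with an orthonormal basis of $F$ divided by $\sqrt{\log(en/d)}$. By Cauchy--Schwarz, these rows add at most $\sqrt{16d/\log(en/d)}\le4\tau$ to the $\ell_1$-norm of each column. Stage $l$ adds at most $2^{-l}(4t_l+1)$. So every column has $\ell_1$-norm at most $C\tau$.

Finally, $\Delta(Y)^n$ is the product of the distances from each row to the span of the preceding ones. For $r>16d$ this distance is at least $\frac14(r/n)^{3/2}$, by \eqref{row} and $2^{-l}\ge r/n$. Hence
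$$\Delta(Y)^n\ge\big(\log(en/d)\big)^{-8d}\prod_{r=1}^n\frac14\Big(\frac rn\Big)^{3/2}\ge e^{-Cn}.\qedhere$$
\end{proof}

Propositions \ref{short} and \ref{cross} give the upper bound in Theorem \ref{vertices}. Corollary \ref{few} follows from Proposition \ref{cross} and Theorem \ref{lower} with $k=\lceil e^n\rceil$.

\end{document}
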